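\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
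\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}\ }

\title{A short classification of the\\ Cartan-decomposition subgroups of $\SU(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iozzi and Witte determined the closed, connected subgroups $H$ of $G=\SU(2,n)$ for which $G=CHC$ with $C$ compact. We give a short proof of their classification. Three general estimates replace the case-by-case study of $2\times2$ minors, and the Bruhat decomposition handles most subgroups that are not unipotent. We also compute the Cartan projection of every $H$ up to bounded error. For one family of subgroups this corrects the value previously stated.
\end{abstract}

\section{Introduction}

\begin{Definition}[\cite{OW}]
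A \emph{Cartan-decomposition subgroup} of a linear simple Lie group $G$ is a closed, connected subgroup $H$ such that $G=CHC$ for some compact set $C\subset G$.
\end{Definition}

\begin{Example}
If $G=KAN$ is an Iwasawa decomposition, then $G=KAK$, and also $G=KNK$ \cite{Kostant}. So $A$ and $N$ are examples.
\end{Example}

For such an $H$, only compact subgroups of $G$ act properly on $G/H$. The search for compact quotients of homogeneous spaces therefore begins with the subgroups that lack this property. H.~Oh and D.~Witte \cite{OW} listed them for $\operatorname{SL}(3,\R)$ and $\SO(2,n)$, and A.~Iozzi and D.~Witte \cite{IW} did so for $\SU(2,n)$. The sequel \cite{IW2} has a shorter argument for subgroups of large dimension, but we know of no second proof of the whole classification.

\begin{Notation}
From now on $G=\SU(2,n)$ with $n\ge2$, and $H$ is a closed, connected subgroup with Lie algebra $\fh$.
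\end{Notation}

The main theorems of \cite{IW} are the following.

\begin{Theorem}\label{main1}
A subgroup $H\subset N$ is a Cartan-decomposition subgroup if and only if it satisfies one of the conditions {\rm(Q1)--(Q8)} of Proposition~\ref{quad} and one of the conditions {\rm(L1)--(L5)} of Proposition~\ref{lin}.
\end{Theorem}

\begin{Theorem}\label{main2}
The nontrivial subgroups $H\subset N$ that are not Cartan-decomposition subgroups are exactly those of the eleven types in Theorem~\ref{list}.
\end{Theorem}

All other subgroups are classified in Proposition~\ref{reduce} and Theorems \ref{split} and~\ref{twisted}. Like the earlier work, we argue through the Cartan projection.

\begin{Definition}
Let $\sigma_1(g)\ge\sigma_2(g)\ge1$ be the two largest singular values of $g\in G$. The \emph{Cartan projection} of $g$ is the point $\mu(g)=(\log\sigma_1,\log\sigma_2)$ of the chamber $\fa^+=\{\tau_1\ge\tau_2\ge0\}$. Put
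\[ \|g\|=\sigma_1,\qquad \rho(g)=\|g\wedge g\|=\sigma_1\sigma_2 . \]
Between subsets of $\fa^+$, the symbol $\approx$ means finite Hausdorff distance.
\end{Definition}

\begin{Theorem}[Benoist \cite{Benoist}, Kobayashi \cite{Kobayashi}]\label{BK}
$H$ is a Cartan-decomposition subgroup if and only if $\mu(H)\approx\fa^+$.
\end{Theorem}

Here this is immediate from $G=K\exp(\fa^+)K$ and the submultiplicativity of $\|\cdot\|$ and $\rho$. For the same reason, conjugating $H$ moves $\mu(H)$ by a bounded amount.

\begin{Remark}
The proof in \cite{IW} estimates minors separately for each family. It classifies the subgroups once for each wall of $\fa^+$, then classifies their normalizers in $A$ and estimates again. We use three estimates instead.
\begin{itemize}
\item A dilation argument bounds $\mu(H)$ whenever one of two polynomials has no nontrivial zero on the graded algebra of $\fh$ (Lemma~\ref{corner}).
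\item On the stabilizer of an isotropic plane, $\mu$ is read from one $2\times2$ matrix (Lemma~\ref{two}).
\item Cayley transforms supply the curves along the wall $\sigma_2=1$ that are not one-parameter subgroups (Lemma~\ref{cayley}).
\end{itemize}
One pass through the subalgebras of $\fn$ then suffices, and no list of normalizers is needed.

The coordinates and the three lists are those of \cite{IW}. The idea of cancelling the corner entry in Section~\ref{secQ} comes from there, as do several bracket computations in Proposition~\ref{complete}. The reduction to the two walls and the passage to $AN$ are due to \cite{Benoist,OW}. Dilations, Cayley transforms and the block form of the Cartan decomposition of $\operatorname{U}(p,q)$ are classical. No result of \cite{IW} is assumed.
\end{Remark}

\begin{Remark}
For subgroups of type~7, \cite[Thm.~6.1]{IW} asserts that $\rho(h)$ is at least a constant times $\|h\|^{3/2}$. Example~\ref{counter} shows that this can fail, and Theorem~\ref{list} gives the correct exponent. Theorems \ref{main1} and~\ref{main2} are unaffected.
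\end{Remark}

Section~\ref{secC} fixes coordinates, and Section~\ref{secP} proves the three estimates. Sections \ref{secQ} and~\ref{secL} construct curves along the two walls. Section~\ref{secN} proves the main theorems, and Section~\ref{secAN} treats the subgroups outside~$N$.

\section{Coordinates in $\SU(2,n)$}\label{secC}

\begin{Notation}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $G$ preserve the Hermitian form with matrix
\[ F=\begin{pmatrix}0&0&J\\0&\Id_{n-2}&0\\J&0&0\end{pmatrix}. \]
Take $K=G\cap\operatorname{U}(n+2)$, and identify $\tau=(\tau_1,\tau_2)\in\fa$ with $\diag(\tau_1,\tau_2,0,\dots,0,-\tau_2,-\tau_1)$. The Weyl group acts by signed permutations. The algebra $\fn$ consists of the matrices
\[
u=\begin{pmatrix}
0&\phi&x&\eta&i\xx\\
0&0&y&i\yy&-\bar\eta\\
0&0&0&-y^\dagger&-x^\dagger\\
0&0&0&0&-\bar\phi\\
0&0&0&0&0
\end{pmatrix},
\qquad \phi,\eta\in\C,\quad x,y\in\C^{n-2},\quad \xx,\yy\in\R .
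\]
We write $\phi_u,x_u,\dots$ when $u$ must be named. The statement $\phi\equiv0$ means that $\phi$ vanishes on the subalgebra under discussion. The root spaces and their weights under $\ad\tau$ are
\[
\begin{array}{c|cccccc}
\text{coordinate}&\phi&y&x&\yy&\eta&\xx\\ \hline
\text{root space}&\fu_\alpha&\fu_\beta&\fu_{\alpha+\beta}&\fu_{2\beta}&\fu_{\alpha+2\beta}&\fc=\fu_{2\alpha+2\beta}\\
\text{weight}&\tau_1-\tau_2&\tau_2&\tau_1&2\tau_2&\tau_1+\tau_2&2\tau_1
\end{array}
\]
The form $(u|v)=x_ux_v^\dagger+\phi_u\bar\eta_v+\eta_u\bar\phi_v$ is Hermitian of signature $(n-1,1)$ in $(\phi,x,\eta)$. Put $q(u)=(u|u)$. For $\fh\subset\fn$, put
\[
\fh'=\{u\in\fh\mid \phi=0,\ y=0\},\qquad
\fz=\{u\in\fh'\mid x=0\},\qquad
\fh''=\{u\in\fz\mid \yy=0\}.
\]
\end{Notation}

The bracket $[u,v]$ has $\phi=0$, $y=0$, and
\begin{equation}\label{bracket}
\begin{aligned}
x&=\phi_uy_v-\phi_vy_u, & \yy&=-2\Im(y_uy_v^\dagger),\\
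\eta&=x_vy_u^\dagger-x_uy_v^\dagger+i(\phi_u\yy_v-\phi_v\yy_u),\quad & \xx&=-2\Im(u|v).
\end{aligned}
\end{equation}
Thus $[\fh,\fh]\subset\fh'$, $[\fh,\fh']\subset\fh''$ and $[\fh,\fh'']\subset\fh\cap\fc$.

\begin{Notation}
For $h\in G$, let $\gamma(h)=h_{1,n+2}$ be the corner entry, and let $\Delta(h)=h_{1,n+1}h_{2,n+2}-\gamma(h)h_{2,n+1}$ be the corner minor. For $h=e^u$,
\begin{equation}\label{exp}
\begin{aligned}
\gamma(h)&=\tfrac1{24}|\phi|^2|y|^2-\tfrac12q(u)+i\bigl(\xx-\tfrac16|\phi|^2\yy+\tfrac13\Im(\bar\phi xy^\dagger)\bigr),\\
h_{1,n+1}&=\eta-\tfrac12xy^\dagger+\tfrac i2\phi\yy-\tfrac16\phi|y|^2,\qquad h_{2,n+1}=i\yy-\tfrac12|y|^2,\\
h_{2,n+2}&=-\bar\eta-\tfrac12yx^\dagger-\tfrac i2\bar\phi\yy+\tfrac16\bar\phi|y|^2 .
\end{aligned}
\end{equation}
In particular, if $\eta=0$ and $xy^\dagger=-i\phi\yy$, then
\begin{equation}\label{special}
\begin{aligned}
\gamma(h)&=\tfrac1{24}|\phi|^2|y|^2-\tfrac12|x|^2+i\bigl(\xx-\tfrac12|\phi|^2\yy\bigr),\\
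\Delta(h)&=-|\phi|^2\bigl(i\yy-\tfrac16|y|^2\bigr)^2-\gamma(h)\bigl(i\yy-\tfrac12|y|^2\bigr).
\end{aligned}
\end{equation}
\end{Notation}

\begin{Notation}
When $\phi=0$, we write $u$ in blocks:
\[
u=\begin{pmatrix}0&X&iQJ\\0&0&-X^\dagger J\\0&0&0\end{pmatrix},\qquad
X=\begin{pmatrix}x\\y\end{pmatrix},\qquad
Q=\begin{pmatrix}\xx&-i\eta\\ i\bar\eta&\yy\end{pmatrix}.
\]
On Hermitian $2\times2$ matrices, $\det$ is a quadratic form of signature $(1,3)$. Put $\langle P,Q\rangle=\det(P+Q)-\det P-\det Q$. Then $\det Q=\xx\yy-|\eta|^2$, and
\[
b(u,v):=\langle X_uX_u^\dagger,Q_v\rangle=\xx_v|y_u|^2+\yy_v|x_u|^2+2\Im(x_uy_u^\dagger\bar\eta_v).
\]
\end{Notation}

\begin{Remark}\label{blocks}
If $y=0$ and $\yy=0$, the only possibly nonzero entry of $u^2$ is its corner $-q(u)$.

Call $u$ a \emph{4-block} if $\phi\ne0$, $y=0$ and $\yy\ne0$. Call it a \emph{5-block} if $\phi\ne0$ and $y\ne0$. A $k$-block has rank $k-1$ and $u^{k-1}\ne0$, so its only nontrivial Jordan block has size $k$. An element $z$ of $\fu_{\alpha+2\beta}+\fc$ commutes with such a $u$ exactly when $\eta_z\in\R\phi_u$. These $z$ form a plane, and multiplying matrices gives a basis of it:
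\begin{itemize}
\item For a 4-block, $iu^2$ has $\eta=-\phi\yy$, and $u^3$ spans $\fc$.
\item For a 5-block, $u^3$ has $\eta=-\phi|y|^2$ and $\xx=2\Im(\bar\phi xy^\dagger)-|\phi|^2\yy$, and $iu^4$ spans $\fc$.
\end{itemize}
In the second case, the linear form $\xx_z|y_u|^2-\phi_u\yy_u\bar\eta_z+2\Im(\bar\eta_zx_uy_u^\dagger)$ on this plane has kernel $\R u^3$. This translates (L5) and type~11 below into the form in which \cite{IW} states them.
\end{Remark}

\section{Preliminary estimates}\label{secP}

\begin{Notation}
The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors. On a group they refer to large elements. A \emph{curve} is a continuous path tending to infinity. It is \emph{linear} if $\rho(h)\asymp\|h\|$ along it, and \emph{quadratic} if $\rho(h)\asymp\|h\|^2$.

Let $[f_1,f_2]$ be the set of $\mu(h)$ with $h\in G$ large and $f_1(\|h\|)\le\rho(h)\le f_2(\|h\|)$. For numbers $r\le s$, we abbreviate $[\|h\|^r,\|h\|^s]$ to $[r,s]$. Thus $\fa^+\approx[1,2]$.
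\end{Notation}

\begin{Lemma}[cf.\ {\cite[\S3]{OW}}]\label{fill}
Suppose $H\subset AN$ and $f_1(\|h\|)\lesssim\rho(h)\lesssim f_2(\|h\|)$ on $H$, where $f_1\le f_2$. If each bound is attained, up to constants, along a curve in $H$, then $\mu(H)\approx[f_1,f_2]$. In particular, if $H$ contains a linear curve and a quadratic curve, it is a Cartan-decomposition subgroup.
\end{Lemma}

\begin{proof}
The group $H$ is homeomorphic to $\R^d$. If $d=1$, each curve contains $h$ or $h^{-1}$ for all large $h$, and $\mu(h^{-1})=\mu(h)$, so the claim is clear.

If $d\ge2$, start both curves at $e$. Given a large $R$, join distant points of the two curves within $\{\|h\|>R\}$, and fill the resulting triangle with a disc in $H$. In the disc, the set $\{\|h\|=R\}$ separates the vertex $e$ from the opposite side. It therefore has a connected subset meeting the other two sides. Apply the intermediate value theorem to $\rho$ on that subset.
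\end{proof}

\begin{Notation}
For $0\ne\tau\in\fa^+$, put $a_t=\exp((\log t)\tau)$ and $s(\tau)=1+\tau_2/\tau_1$. Let $\fn_\tau$ be the sum of the root spaces of positive weight. For a subalgebra $\fu\subset\fn_\tau$, let $\gr\fu$ be the span of the lowest-weight components of its elements. This is the limit of $a_t^{-1}\fu a_t$ as $t\to\infty$.
\end{Notation}

\begin{Lemma}\label{corner}
Let $\fu\subset\fn_\tau$, and suppose that $\fh=\fu$ or $\fh=\R\tau+\fu$.
\begin{enumerate}
\item If $\gamma(e^u)\ne0$ for all nonzero $u\in\gr\fu$, then $\rho(h)\lesssim\|h\|^{s(\tau)}$ on $H$.
\item If $\Delta(e^u)\ne0$ for all nonzero $u\in\gr\fu$, then $\rho(h)\gtrsim\|h\|^{s(\tau)}$ on $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Up to inversion, $h=a_rw$ with $r\ge1$ and $w\in\exp\fu$. If $w$ is bounded, then $\rho(h)\asymp\|h\|^{s(\tau)}$. If $w$ is large, write $w=a_tga_t^{-1}$ with $|\log g|=1$. Then $t$ is large, so $\log g$ is close to the unit sphere of $\gr\fu$. Hence $|\gamma(g)|\gtrsim1$ in~(1), and $|\Delta(g)|\gtrsim1$ in~(2). Since $h=a_{rt}ga_t^{-1}$, setting $R=rt^2$ gives
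\[
|\gamma(g)|R^{\tau_1}\le\|h\|\lesssim R^{\tau_1},\qquad
|\Delta(g)|R^{\tau_1+\tau_2}\le\rho(h)\lesssim R^{\tau_1+\tau_2}.\qedhere
\]
\end{proof}

For $l\in\operatorname{GL}(2,\C)$ with $\det l>0$, let $\hat l=\diag(l,\Id,J(l^\dagger)^{-1}J)\in G$.

\begin{Lemma}\label{two}
Let $h=\hat l\,e^u$, where $\phi_u=0$ and $l^{-1}$ stays bounded. Then $\sigma_1(h)$ and $\sigma_2(h)$ are comparable to the singular values of
\[ M=l\,\bigl(\Id+\tfrac12XX^\dagger-iQ\bigr). \]
In particular, for $h=e^u$,
\begin{equation}\label{siegel}
\|h\|\asymp1+|X|^2+|Q|,\qquad
\rho(h)\asymp\|h\|+\det XX^\dagger+|\det Q|+|\langle XX^\dagger,Q\rangle| .
\end{equation}
\end{Lemma}

\begin{proof}
Write $g\in G$ in $3\times3$ blocks and put $D(g)=g_{11}-g_{13}J-Jg_{31}+Jg_{33}J$. This is twice the compression of $g$ to the $(-1)$-eigenspace of $F$. Since $K$ commutes with $F$, the Cartan decomposition shows that $D(g)$ has singular values $\sigma_j+\sigma_j^{-1}$, $j=1,2$.

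Now $D(h)=M+(l^\dagger)^{-1}$. Also $M^{-1}$ is bounded, because $P=\Id+\frac12XX^\dagger\ge\Id$. The first assertion follows, and so does the formula for $\|h\|$.

The polynomial $t\mapsto\det(Q+tP)$ has real roots, so $\langle P,Q\rangle^2\ge4\det P\det Q$. Hence
\[
|\det(P-iQ)|^2=(\det P-\det Q)^2+\langle P,Q\rangle^2\asymp(\det P)^2+(\det Q)^2+\langle P,Q\rangle^2 .
\]
Replacing $P$ by $\frac12XX^\dagger$ changes $\det P$ and $\langle P,Q\rangle$ by $O(\|h\|)$. Since $\rho(h)\ge\|h\|$, the formula for $\rho(h)$ follows.
\end{proof}

\begin{Lemma}\label{cayley}
Suppose $u\in\fn$ has exactly one nontrivial Jordan block. For $a\in\C$ with $|a|\ge1$, the matrix $c_a=(\Id+au)(\Id-\bar au)^{-1}$ lies in $N$ and satisfies $\rho(c_a)\asymp\|c_a\|$. Its logarithm is
\[
2\Re(a)\,u-\Im(a^2)\,iu^2+\tfrac23\Re(a^3)\,u^3-\tfrac12\Im(a^4)\,iu^4 .
\]
\end{Lemma}

\begin{proof}
The logarithm is given by the power series, since $u^5=0$, and each of its terms lies in $\fn$. On the Jordan block, the $(j,k)$ entry of $c_a$ for $k>j$ is $(1+a/\bar a)\,\bar a^{\,k-j}$. The same expression, used for all $j$ and $k$, defines a matrix of rank at most one whose entries with $k\le j$ are bounded. So $c_a$ is a bounded distance from a matrix of rank at most one, and $\sigma_2(c_a)$ is bounded.
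\end{proof}

\section{Which subgroups contain a quadratic curve?}\label{secQ}

\begin{Proposition}\label{quad}
A subgroup $H\subset N$ contains a quadratic curve if any of the following holds.
\begin{enumerate}
\item[\rm(Q1)] Some $u\in\fh$ has $\phi_u=0$ and $\rank X_u=2$.
\item[\rm(Q2)] Some $z\in\fz$ has $\det Q_z\ne0$.
\item[\rm(Q3)] Some $u\in\fh$ with $\phi_u=0$ and some $z\in\fz$ have $b(u,z)\ne0$.
\item[\rm(Q4)] Some $u\in\fh$ has $\phi_u\ne0$, $y_u=0$, $\yy_u=0$ and $q(u)=0$.
\item[\rm(Q5)] $\fh$ contains $\fc$ and a 4-block $u$.
\item[\rm(Q6)] $\fh$ contains a 5-block $u$, and some $v\in\fh'$ has $x_v\ne0$, $\yy_v=0$ and $x_vy_u^\dagger=0$.
\item[\rm(Q7)] $\fh$ contains $\fc$ and a 5-block $u$, and some $v\in\fh'$ has $\yy_v\ne0$ and $x_vy_u^\dagger=-i\phi_u\yy_v$.
\item[\rm(Q8)] $\dim\fh=3$, $\fz=\fc$, $\phi$ has no zero on $\fh\setminus\fz$, and some $u,v\in\fh\setminus\fz$ have $y_u\ne0$, $y_v=0$, $\yy_v=0$ and $q(v)>0$.
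\end{enumerate}
\end{Proposition}

\begin{proof}
(Q1)--(Q3). Let $h=\exp(tu+t^2z)$, with $z=0$ in (Q1) and $u=0$ in (Q2). By \eqref{siegel}, $\|h\|\lesssim t^2$ and $\rho(h)\gtrsim t^4$.

(Q4). Here $e^{tu}=\Id+tu$, and $u$ has rank two.

(Q5). Here $u^3\in\fh$ and $\exp(tu-\frac16t^3u^3)=\Id+tu+\frac12t^2u^2$, and $u^2$ has rank two.

(Q6), (Q7). Use $\tau=(2,1)$. Let $u_0$ be the $(\phi,y)$-component of $u$, and $v_0$ the $(x,\yy)$-component of $v$. In both cases $x_v\ne0$. By \eqref{special}, there are $r\in\R$ and $z\in\fc$ such that $g=\exp(u_0+rv_0+z)$ has $\gamma(g)=0$, and $z=0$ in case (Q6). The same formula shows $\Delta(g)\ne0$. The curve
\[ h=\exp(tu+rt^2v+t^4z)=a_t\bigl(g+O(1/t)\bigr)a_t^{-1} \]
then has all its entries $O(t^3)$, while $|\Delta(h)|\asymp t^6$.

(Q8). This condition is never satisfied. By \eqref{bracket}, $[u,v]$ would have $\phi=0$ and $x=-\phi_vy_u\ne0$.
\end{proof}

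\section{Which subgroups contain a linear curve?}\label{secL}

\begin{Proposition}\label{lin}
A subgroup $H\subset N$ contains a linear curve if any of the following holds.
\begin{enumerate}
\item[\rm(L1)] Some nonzero $z\in\fz$ has $\det Q_z=0$.
\item[\rm(L2)] Some $u\in\fh$ has $\phi_u=0$, $\rank X_u=1$ and $b(u,u)=0$.
\item[\rm(L3)] Some $u\in\fh$ has $y_u=0$, $\yy_u=0$ and $q(u)\ne0$.
\item[\rm(L4)] $\fh$ contains a 4-block $u$, and some $z\in\fh''$ has $\eta_z\ne0$.
\item[\rm(L5)] $\fh$ contains a 5-block $u$ together with $u^3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(L1), (L2). Apply \eqref{siegel} to $e^{tz}$ or $e^{tu}$.

(L3). Apply Lemma~\ref{corner}(1) to $\R u$ with $\tau=(1,0)$.

(L4). If $[u,z]\ne0$, then $\fc\subset\fh$ and (L1) holds. Otherwise Remark~\ref{blocks} gives $iu^2+\kappa u^3\in\fh$ for some real $\kappa$. By Lemma~\ref{cayley}, $c_a\in H$ whenever $\frac23\Re(a^3)=-\kappa\Im(a^2)$. This holds for $a=\sqrt{3t^2-3\kappa t}+it$ with $t$ large.

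(L5). By Lemma~\ref{cayley}, $c_a\in H$ for all real $a\ge1$.
\end{proof}

\section{The remaining subgroups of $N$}\label{secN}

\begin{Notation}\label{defm}
Suppose $\phi\equiv0$. On the unit sphere of $V=\{X_u\mid u\in\fh\}$, put
\[
d(\theta)=\det\theta\theta^\dagger,\qquad
\delta(\theta)=\max\{|\langle\theta\theta^\dagger,Q_z\rangle| : z\in\fz,\ |z|\le1\}.
\]
For type~7 below, $m$ denotes the least real number $m\ge1$ with $\delta^{2m}\lesssim d$. We will see that it exists.
\end{Notation}

\begin{Theorem}\label{list}
The nontrivial subgroups of $N$ that are not Cartan-decomposition subgroups, and their Cartan projections up to $\approx$, are as follows. A star means that $[1,s]$ is replaced by $[s,s]$ when $\dim H=1$.
\begin{enumerate}
\item $\fh=\fz$ is a line on which $\det Q=0$: \ $[1,1]$.
\item $\phi\equiv0$, $y\equiv0$, $\yy\not\equiv0$ and $\fz\subset\fc$: \ $[1,\frac32]^*$.
\item $\phi\equiv0$, and for some $\lambda\in\C$ we have $x\equiv\lambda y$, with $\eta=i\lambda\yy$ and $\xx=|\lambda|^2\yy$ on $\fz$: \ $[1,1]$ if $\xx+|\lambda|^2\yy+2\Im(\lambda\bar\eta)\equiv0$, and $[1,\frac32]^*$ otherwise.
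\item $y\equiv0$, $\yy\equiv0$, and $q$ has no zero on $\fh\setminus\fc$: \ $[1,1]$.
\item $\fz=0$, $y\equiv0$, and $\phi\equiv\phi_0\yy\not\equiv0$ for some $\phi_0\in\C$: \ $[1,\frac43]^*$.
\item $\phi\equiv0$, $\det Q$ has no zero on $\fz\setminus\{0\}$, and no $X_u$ has rank one: \ $[2,2]$.
\item $\phi\equiv0$, $\det Q$ has no zero on $\fz\setminus\{0\}$, some nonzero $u$ has $\rank X_u\ne1$, some $v$ has $\rank X_v=1$, and $b(v,v)\ne0$ for every such $v$: \ $[1+\frac1{m+1},2]$.
\item $\dim\fh\le3$, $\fz=0$, $\phi\not\equiv0$, the maps $\phi$ and $y$ have the same kernel in $\fh$, and $(\phi,\yy)$ is injective on $\fh$: \ $[\frac32,\frac32]$.
\item $\fh=\R u+\fc$ for a 5-block $u$: \ $[1,\frac32]$.
\item $\dim\fh\le2$, $y\equiv0$, $\yy\equiv0$, $q\equiv0$, and $\phi$ is injective on $\fh$: \ $[2,2]$.
\item $\fh$ is spanned by a 5-block $u$ and $u^3+\kappa iu^4$, with $\kappa\ne0$ real: \ $[\frac54,2]$.
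\end{enumerate}
\end{Theorem}

It is convenient to call $\fh$ \emph{aligned} if $\phi\equiv0$ and there is a nonzero $\xi\in\C^2$ such that the columns of every $X_u$ lie in $\C\xi$, and $Q_z\in\R\,\xi\xi^\dagger$ for all $z\in\fz$. Types 1--3 are aligned. Conversely, an aligned algebra is of type~3 if $\xi=(\lambda,1)$, and of type 2 or~4 if $\xi=(1,0)$.

\begin{Proposition}\label{values}
Each of the eleven types has the stated Cartan projection.
\end{Proposition}

\begin{proof}
By Lemma~\ref{fill}, we need only prove the two bounds and attain them along curves.

\case{Types 1--3.}
Conjugation by $\hat l$, with $l\in\SU(2)$, replaces $(X,Q)$ by $(lX,lQl^\dagger)$. So we may assume $\xi=(1,0)$. The function $\langle\xi\xi^\dagger,Q\rangle$, which is the one displayed in type~3, becomes a multiple of $\yy$. Now $y\equiv0$ and $\fz\subset\fc$, so $|\eta|+|\yy|\lesssim|x|$. By \eqref{siegel},
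\[ \|h\|\asymp1+|x|^2+|\xx|,\qquad \rho(h)\asymp\|h\|(1+|\yy|)\lesssim\|h\|^{3/2}. \]
A nonzero $u$ generates a curve of exponent $1$ if $\yy_u=0$, and of exponent $\frac32$ otherwise.

\case{Type 4.}
Apply Lemma~\ref{corner}(1) with $\tau=(1,0)$. On $\gr\fh$ we have $\gamma=-\frac12q+i\xx$.

\case{Type 5.}
Take $\tau=(3,1)$. Then $\gr\fh$ is spanned by a subspace of $\fu_{\alpha+\beta}$ and the vector $(\phi,\yy)=(\phi_0,1)$. On it $\gamma=-\frac12|x|^2-\frac i6|\phi|^2\yy$, so Lemma~\ref{corner} gives the upper bound. On the line through that vector, $\Delta=\frac1{12}|\phi|^2\yy^2$ as well, so the bound is attained on $e^{tu}$ for any $u$ with $\phi_u\ne0$. If $\dim\fh>1$, a nonzero element with $\yy=0$ satisfies (L3).

\case{Types 6 and 7.}
Write $Q=L(X)+Z$, where $L$ is linear on $V$ and $Z$ ranges over $\{Q_z\mid z\in\fz\}$. Since $|\det Z|\asymp|Z|^2$, formula \eqref{siegel} becomes
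\begin{equation}\label{seven}
\begin{aligned}
\|h\|&\asymp1+|X|^2+|Z|,\\
\rho(h)&\asymp1+|X|^2+|Z|^2+\det XX^\dagger+|\langle XX^\dagger,L(X)+Z\rangle| .
\end{aligned}
\end{equation}
In type~6, $\det XX^\dagger\asymp|X|^4$, and we are done.

In type~7, (Q1) or (Q2) holds, so only the lower end is in question. If $d(\theta)=0$, then $\langle\theta\theta^\dagger,L(\theta)+Z\rangle\ne0$ for every $Z$. Hence $\delta(\theta)=0$ and $\langle\theta\theta^\dagger,L(\theta)\rangle\ne0$.

If $\delta\equiv0$, then $m=1$. Otherwise $\min\{d(\theta)\mid\delta(\theta)\ge\epsilon\}$ is a positive semialgebraic function of small $\epsilon>0$. Such a function is comparable to a power $\epsilon^{2m_0}$, and a minimizer $\theta(\epsilon)$ can be chosen continuously for small $\epsilon$ \cite[\S4]{DM}. So $m$ exists and equals $\max(1,m_0)$.

If $|Z|\gtrsim|X|^2$, then $\rho(h)\asymp\|h\|^2$. So let $X=r\theta$ with $\|h\|\asymp r^2$. By compactness, $d(\theta)+|\langle\theta\theta^\dagger,L(\theta)\rangle|\gtrsim1$. Thus either $\rho(h)\gtrsim r^3$, or the two parts of the last term of \eqref{seven} nearly cancel, which forces $\delta(\theta)|Z|\gtrsim r$. In the latter case
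\[ \rho(h)\gtrsim r^2\delta^{-2}+r^4\delta^{2m}\gtrsim r^{2+2/(m+1)}. \]
This proves the lower bound. If $m=1$, it is attained on $e^{tv}$, where $\rank X_v=1$. If $m>1$, take $\theta=\theta(\epsilon)$ and $r=\epsilon^{-m-1}$, and let $Z$ be the shortest vector that makes the last term of \eqref{seven} vanish. Then $|Z|\lesssim r/\epsilon$, so $\|h\|\asymp r^2$ and $\rho(h)\lesssim r^{2+2/(m+1)}$.

\case{Type 8.}
Take $\tau=(2,1)$. Since $[\fh,\fh']\subset\fh''=0$, every element of $\gr\fh$ has $\eta=0$, $\xx=0$ and $xy^\dagger=-i\phi\yy$. Moreover $x=0$ exactly when $\yy=0$, because $\fz=0$ and $\yy$ is injective on $\fh'$. We use \eqref{special}.

If $\yy\ne0$, then $\Im\Delta=\yy\bigl(\frac1{24}|\phi|^2|y|^2+\frac12|x|^2\bigr)\ne0$. In that case $\gamma\ne0$ too: its imaginary part is nonzero if $\phi\ne0$, and its real part is nonzero if $\phi=0$. If $\yy=0$, then $\gamma=\frac1{24}|\phi|^2|y|^2$ and $\Delta=-\frac1{144}|\phi|^2|y|^4$. So both parts of Lemma~\ref{corner} apply.

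\case{Type 9.}
With $\tau=(2,1)$, we have $\gamma=\frac1{24}|\phi|^2|y|^2+i\xx$ on $\gr\fh$, which gives the upper bound. The subalgebra $\R u$ is of type~8, and $\fc$ satisfies (L1).

\case{Type 10.}
Every nonzero $u\in\fh$ has rank two, and $e^u=\Id+u$.

\case{Type 11.}
Condition (Q2) holds. Write $h=\exp\bigl(tu+r(u^3+\kappa iu^4)\bigr)=\sum_k p_ku^k$. Then $p_2=\frac12t^2$, $p_3=\frac16t^3+r$ and $p_4=\frac1{24}t^4+tr+i\kappa r$. In a Jordan basis for $u$, one minor of $h$ is
\[ p_3^2-p_2p_4=\bigl(r-\tfrac1{12}t^3\bigr)^2-\tfrac i2\kappa rt^2 . \]
With $R=|t|+|r|^{1/3}$, this is $\gtrsim R^5$ in absolute value, while $\|h\|\lesssim R^4$.

For $r=\frac1{12}t^3$ we have $h=c_{t/2}+i\kappa ru^4$ and $\|h\|\asymp t^4$. The minors of $c_{t/2}$ are $O(t^4)$ by Lemma~\ref{cayley}. Adding $i\kappa ru^4$ alters one entry by $O(t^3)$, and the entries outside its row and column are $O(t^2)$. Hence $\rho(h)\lesssim t^5$.
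\end{proof}

\begin{Proposition}\label{complete}
Every nonzero subalgebra $\fh\subset\fn$ either is of one of the eleven types, or satisfies both a condition {\rm(Q)} and a condition {\rm(L)}.
\end{Proposition}

\begin{proof}
All brackets are computed from \eqref{bracket}.

\case{Case 1. Assume $\phi\equiv0$.}
Suppose (Q1)--(Q3) fail. We show that $\fh$ is aligned. All the matrices $X_uX_u^\dagger$ and $Q_z$ are null for the Lorentz form $\det$, and each $X_uX_u^\dagger$ is orthogonal to each $Q_z$. A null subspace is at most a line, and orthogonal null vectors are proportional. This settles the claim if $\fz\ne0$.

If $\fz=0$, then $\fh$ is abelian, so $X_uX_v^\dagger$ is Hermitian for all $u,v$. Suppose $X_u$ and $X_v$ have distinct column spaces $\C\xi$ and $\C\xi'$. Their sum has rank at most one, so they have the same row space. Then $X_uX_v^\dagger$ is a nonzero multiple of $\xi\xi'^\dagger$, which is not Hermitian. So $\fh$ is aligned.

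If one of (Q1)--(Q3) holds, then some nonzero $u$ has $\rank X_u\ne1$. So either (L1) or (L2) holds, or $\fh$ is of type 6 or~7.

\case{Case 2. Assume $\phi\not\equiv0$, $y\equiv0$ and $\yy\equiv0$.}
Unless $\fh$ is of type~4, some $u\in\fh\setminus\fc$ has $q(u)=0$. It satisfies (Q4) if $\phi_u\ne0$, and (Q2) if $\phi_u=0$. If (L1) and (L3) fail, then $\fh\cap\fc=0$ and $q\equiv0$. Then $\fh$ is abelian, so both the real and the imaginary part of $(\cdot|\cdot)$ vanish on $\fh$. Thus $(\phi,x,\eta)$ embeds $\fh$ in an isotropic complex line, and $\fh$ is of type~10.

\case{Case 3. Assume $\phi\not\equiv0$, $y\equiv0$ and $\yy\not\equiv0$.}
Choose a 4-block $u\in\fh$. If $\fz=0$, then $\fh$ is abelian. So $\phi_u\yy\equiv\yy_u\phi$, and $\fh$ is of type~5. Otherwise the nilpotent map $\ad u$ kills some nonzero $z\in\fz$, which forces $\yy_z=0$. If $\eta_z\ne0$, then (Q2) and (L4) hold. If $\eta_z=0$, then (Q5) and (L1) hold.

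\case{Case 4. Assume $\phi\not\equiv0$ and $y\not\equiv0$.}
Choose a 5-block $u\in\fh$. We first note that
\begin{equation}\label{line}
\fh'=\fh''\quad\text{implies}\quad\fh=\R u+\fh''.
\end{equation}
Indeed, for $w\in\fh$ the inclusion $[u,w]\in\fh''$ says that $\phi_uy_w=\phi_wy_u$ and $\Im(y_uy_w^\dagger)=0$. So $(\phi_w,y_w)$ is a real multiple of $(\phi_u,y_u)$.

\case{Subcase 4.1. Assume $\fh''\not\subset\fc$.}
Then (Q2) holds. We may assume $\fh\cap\fc=0$, since otherwise (L1) holds. Then $u$ commutes with $\fh''$, so $\fh''=\R z$ with $z=u^3+\kappa iu^4$ by Remark~\ref{blocks}. If $\fh'=\fh''$, then \eqref{line} gives (L5) or type~11.

Otherwise take $v\in\fh'\setminus\fh''$. If $\yy_v=0$, then $v$ satisfies (L3). If $\yy_v\ne0$, we use $[u,v]\in\R z$, which gives $\Im(\bar\phi_ux_vy_u^\dagger)=-|\phi_u|^2\yy_v$. By Remark~\ref{blocks}, $(u+tv)^3$ has the same $\eta$-coordinate as $z$, and its $\xx$-coordinate is $\xx_{u^3}-3t|\phi_u|^2\yy_v$. So $(u+tv)^3=z$ for some $t$, and (L5) holds.

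\case{Subcase 4.2. Assume $\fh''\subset\fc$.}
Then
\begin{equation}\label{commute}
x_vy_w^\dagger=-i\phi_w\yy_v\qquad\text{for all $v\in\fh'$ and $w\in\fh$}.
\end{equation}
Taking $w=u$ shows that $x_v\ne0$ for every $v\in\fh'\setminus\fh''$. If such a $v$ has $\yy_v=0$, then (Q6) and (L3) hold. If it has $\yy_v\ne0$ and $\fc\subset\fh$, then (Q7) and (L1) hold.

Two possibilities remain. The first is $\fh'=\fh''=\fc$, which is type~9 by \eqref{line}. The second is that $\fz=0$ and $\yy$ is injective on $\fh'$. In that case, apply \eqref{commute} to $v=[u,w]$. If $\phi_w=0$, then $0=x_vy_w^\dagger=\phi_u|y_w|^2$, so $y_w=0$. If $y_w=0$, then $\yy_v=0$, so $0=x_vy_u^\dagger=-\phi_w|y_u|^2$ and $\phi_w=0$. Thus $\phi$ and $y$ both have kernel $\fh'$, and $\fh$ is of type~8.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}, \ref{main2} and~\ref{list}]
A subgroup satisfying a condition (Q) and a condition (L) is a Cartan-decomposition subgroup, by Propositions \ref{quad} and~\ref{lin} and Lemma~\ref{fill}. A subgroup of one of the eleven types is not, by Proposition~\ref{values} and Theorem~\ref{BK}. Proposition~\ref{complete} says that every nontrivial subgroup of $N$ falls under one of these two headings.
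\end{proof}

\begin{Example}\label{counter}
Let $n=4$, and let $\fh$ consist of the elements with
\[ \phi=0,\quad x=(r,s),\quad y=(s,0),\quad \yy=r,\quad \xx=0\qquad(r,s\in\R,\ \eta\in\C). \]
This is a subalgebra with $\fz=\fu_{\alpha+2\beta}$. We have $\rank X_v=1$ exactly when $s=0\ne r$, and then $b(v,v)=r^3$. So $\fh$ is of type~7. Take $r=t^3$, $s=t^2$ and $\eta=\frac i2(t^4+t^2)$. Then $\langle XX^\dagger,Q\rangle=0$, and \eqref{siegel} gives $\|h\|\asymp t^6$ and $\rho(h)\asymp t^8$. Thus $\rho(h)\asymp\|h\|^{4/3}$ along this curve.
\end{Example}

\section{Subgroups that do not lie in $N$}\label{secAN}

The following standard fact lets us assume $H\subset AN$, since it gives $\mu(H)\approx\mu(H')$.

\begin{Lemma}[{\cite[Lem.~2.9]{OW}}]
There are a compact subgroup $C$ of $G$ and a closed, connected subgroup $H'$, conjugate to a subgroup of $AN$, such that $CH=CH'$.
\end{Lemma}

Let $H\subset AN$ with $H\not\subset N$, and put $\fu=\fh\cap\fn$ and $U=\exp\fu$. By the Jordan decomposition, an element of $\fh\setminus\fu$ is conjugate under $N$ to $\tau+\nu$, where $0\ne\tau\in\fa$, $\nu\in\fn$ and $[\tau,\nu]=0$. After this conjugation, both $\tau$ and $\nu$ normalize $\fh$ and $\fu$.

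If $\fh$ projects onto $\fa$, we can choose $\tau$ regular. The centralizer of $\tau$ in $\fh$ is then $\fa$, so $H$ is a Cartan-decomposition subgroup. Assume therefore that
\[ \fh=\R(\tau+\nu)+\fu . \]

\begin{Proposition}\label{reduce}
If $\ad\tau$ has the weight zero on $\fu$, or has weights of both signs, then $H$ is a Cartan-decomposition subgroup.
\end{Proposition}

\begin{proof}
Suppose the centralizer $U_0$ of $\tau$ in $U$ is nontrivial. Then $\tau$ is singular. Let $\tau^\perp\in\fa$ be orthogonal to $\tau$ and of the same length. For $w\in U_0$, the element $e^{t\nu}w$ lies in the rank-one factor of the centralizer of $\tau$. So $\mu(e^{t(\tau+\nu)}w)$ is a Weyl conjugate of $t\tau+r\tau^\perp$, with $r\ge0$ depending continuously on $w$. We have $r=O(\log(2+t))$ at $w=e$, and $r\to\infty$ as $w\to\infty$. Hence all pairs $r\ge t\ge0$ outside a bounded set occur, and these pairs form a Weyl chamber.

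Now suppose both signs occur. We show that $\fu$ satisfies a condition (Q) and a condition (L). The two simple roots have opposite signs on $\tau$, so we may assume $\tau_2>0>\tau_1-\tau_2$.

If $\phi\not\equiv0$, then $\fu$ contains an eigenvector $v\in\fu_\alpha+\fc$ with $\phi_v\ne0$, and (Q4) holds. The nonzero ideal $\{\phi=0\}$ of $\fu$ contains some $z\ne0$ commuting with $v$. By \eqref{bracket}, $y_z=0$, $\yy_z=0$ and $\eta_z\in\R\phi_v$. So either $z\in\fc$, giving (L1), or one of $z$ and $v+z$ satisfies (L3).

If $\phi\equiv0$, then $\tau_1<0$, and the other five weights are distinct. So $\fu$ is spanned by root vectors from at least two root spaces. Those in $\fu_{\alpha+2\beta}$ satisfy (Q2), and the others satisfy (L1) or (L2). If $\eta\equiv0$, then $\fu$ meets both $\fu_{\alpha+\beta}+\fc$ and $\fu_\beta+\fu_{2\beta}$ nontrivially. It is then not aligned, so one of (Q1)--(Q3) holds by Case~1 of Proposition~\ref{complete}.
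\end{proof}

In the remaining cases, we may change the sign of $\tau+\nu$ and conjugate by the normalizer of $A$ in $K$ to arrange that
\[ \tau\in\fa^+,\qquad \nu\in\fn,\qquad \fu\subset\fn_\tau . \]

\begin{Theorem}\label{split}
If $\nu=0$, then $\mu(H)\approx[s_-,s_+]$, where
\[
s_-=\begin{cases}s(\tau)&\text{if $\Delta$ has no zero on $U\setminus\{e\}$},\\1&\text{otherwise},\end{cases}
\]
\[
s_+=\begin{cases}s(\tau)&\text{if $\gamma$ has no zero on $U\setminus\{e\}$},\\2&\text{otherwise}.\end{cases}
\]
So $H$ is a Cartan-decomposition subgroup exactly when $s_-=1$ and $s_+=2$.
\end{Theorem}

\begin{proof}
Since $\gr\fu=\fu$, Lemma~\ref{corner} gives the bounds, and $\exp\R\tau$ attains the exponent $s(\tau)$. It remains to get a quadratic curve from a zero of $\gamma$, and a linear curve from a zero of $\Delta$.

Let $e\ne g\in U$. By the Bruhat decomposition, $g=pwp'$, where $w\in K$ normalizes $A$, and $p,p'$ lie in the minimal parabolic subgroup opposite to $N$. For $t\ge0$, conjugation by $e^{t\tau}$ keeps $p$ and $p'$ bounded. So for $t,t'\ge0$, the point $\mu(e^{t\tau}ge^{-t'\tau})$ is a bounded distance from a Weyl conjugate of $t\tau+t'\tau'$, where $\tau'=-w\tau$. Also $w\tau\ne\tau$, since $e^{t\tau}ge^{-t\tau}$ is unbounded. Hence the segment from $\tau$ to $\tau'$ avoids~$0$.

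As $p$ and $p'$ are block lower triangular, $\gamma(g)$ and $\Delta(g)$ are nonzero multiples of $\gamma(w)$ and $\Delta(w)$. If $\gamma(g)=0$, then $-w$ does not fix $(1,0)$, so $\tau_1'\le|\tau_2'|$. The segment then meets a diagonal of $\fa$, and the ray through the meeting point gives a quadratic curve. If $\Delta(g)=0$, then $-w$ does not fix $(1,1)$, so $\tau'$ has a coordinate $\le0$. The segment then meets an axis, which gives a linear curve.
\end{proof}

\begin{Example}
Let $\nu=0$ and $\fu\ne0$. We get $[1,s(\tau)]$ if $\fu\subset\fu_{\alpha+\beta}+\fc$, and $[s(\tau),2]$ if $\fu\subset\fu_{\alpha+2\beta}$. We get $[1,2]$ if $\fu$ contains a nonzero element of $\fu_\alpha$, $\fu_\beta$ or $\fu_{2\beta}$.
\end{Example}

Finally, let $\nu\ne0$. After scaling, either $\tau=(1,1)$ and $\nu\in\fu_\alpha$, or $\tau=(1,0)$ and $\nu\in\fu_\beta+\fu_{2\beta}$. In the second case, put $k=2$ if $y_\nu\ne0$, and $k=1$ otherwise.

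\begin{Theorem}\label{twisted}
Suppose $\nu\ne0$ and $\fu\ne0$. Then $H$ is a Cartan-decomposition subgroup except in the following cases.
\begin{enumerate}
\item $\tau=(1,1)$ and $\fu\subset\fu_{\alpha+\beta}+\fc$. Here $\mu(H)\approx\bigl[\|h\|,\ \|h\|^2/\log\|h\|\bigr]$.
\item $\tau=(1,1)$ and $\fu=\R z$, with $z\in\fu_{\alpha+2\beta}+\fc$ and $0\ne\eta_z\in\R\phi_\nu$. Here $\mu(H)\approx\bigl[\|h\|^2/(\log\|h\|)^2,\ \|h\|^2\bigr]$.
\item $\tau=(1,0)$, $\phi\equiv0$ and $xy_\nu^\dagger\equiv0$ on $\fu$, and $x$ has no zero on $\fu\setminus\fc$. Here $\mu(H)\approx\bigl[\|h\|,\ \|h\|(\log\|h\|)^k\bigr]$.
\item $\tau=(1,0)$ and $\fu\subset\fu_{\alpha+2\beta}$. Here $\mu(H)\approx\bigl[\|h\|(\log\|h\|)^{k/2},\ \|h\|^2\bigr]$.
\end{enumerate}
If $\fu=0$, then $H$ is not a Cartan-decomposition subgroup, and $\rho(h)$ is comparable to the logarithmic endpoint in {\rm(2)} or {\rm(3)}, according to $\tau$.
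\end{Theorem}

\begin{proof}
We may assume that $U$ is not a Cartan-decomposition subgroup. We first show that one of (1)--(4) holds.

Let $\tau=(1,1)$. Then $\fu$ is the sum of its intersections with $\fu_\beta+\fu_{\alpha+\beta}$ and with $\fu_{2\beta}+\fu_{\alpha+2\beta}+\fc$. If $w$ in the first has $y_w\ne0$, then $[\nu,w]$ satisfies (L3) and $[w,[\nu,w]]$ satisfies (Q2). If $z$ in the second has $\yy_z\ne0$, then $[\nu,z]$ satisfies (Q2) and $[\nu,[\nu,z]]$ satisfies (L1). Hence $y\equiv0$ and $\yy\equiv0$. If $\eta\equiv0$, we have~(1). Otherwise (Q2) holds, so (L1) and (L3) fail. Thus $x\equiv0$ and $\fu\cap\fc=0$, so $[\nu,\fu]=0$, and we have~(2).

Let $\tau=(1,0)$, and let $W$ be the $(\phi,x,\eta)$-component of $\fu$. By the argument of Case~2 of Proposition~\ref{complete}, either $q$ is definite on $W$, or $\fu=W$ spans an isotropic complex line. On $(\phi,x,\eta)$, the map $\ad\nu$ is complex linear, nilpotent and skew for $q$. In both cases it therefore kills $W$. By \eqref{bracket}, this means $\phi\equiv0$ and $xy_\nu^\dagger\equiv0$. Then $q=|x|^2$, and we have (3) or~(4).

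In each case $U$ attains the endpoint that has no logarithm. For the other endpoint, apply Lemma~\ref{two} to $h=e^{t(\tau+\nu)}e^v$ with $v\in\fu$. Up to inversion, $t\ge0$. Put $\omega=1+\frac12|x_v|^2-i\xx_v$.

In (1) and (2), $l=e^t\left(\begin{smallmatrix}1&t\phi_\nu\\0&1\end{smallmatrix}\right)$. In~(1), $M=l\diag(\omega,1)$. So $\|h\|\asymp e^t(|\omega|+t)$ and
\[ \|h\|^2/\rho(h)\asymp(|\omega|+t)^2/|\omega|\gtrsim\log\|h\|, \]
and this is attained when $|\omega|=1+t$. In~(2), both singular values of $\Id-iQ_v$ are $\asymp1+|v|$. So $\|h\|^2/\rho(h)\asymp(1+t)^2\lesssim(\log\|h\|)^2$, and this is attained when $v=0$.

In (3) and (4), $h=e^{t\tau}e^{t\nu+v}$. Put $\zeta=1+\frac12t^2|y_\nu|^2-it\yy_\nu$, so that $|\zeta|\asymp(1+t)^k$. Then
\[
M=\begin{pmatrix}e^t\omega&-e^t\eta\\ \bar\eta&\zeta\end{pmatrix},\qquad
\|h\|\asymp e^t(|\omega|+|\eta|),\qquad
\frac{\rho(h)}{\|h\|}\asymp\frac{\bigl|\omega\zeta+|\eta|^2\bigr|}{|\omega|+|\eta|}.
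\]
In~(3), $|\eta|^2\lesssim|\omega|$. So the last ratio is $\lesssim|\zeta|\lesssim(\log\|h\|)^k$, and this is attained when $v=0$. In~(4), $\omega=1$ and $\Re\zeta>0$. So the ratio is $\gtrsim|\zeta|^{1/2}+|\eta|\gtrsim(\log\|h\|)^{k/2}$, and this is attained when $|\eta|=|\zeta|^{1/2}$.

Lemma~\ref{fill} completes the proof. Setting $v=0$ in (2) and (3) gives the assertion about $\fu=0$.
\end{proof}

\end{document}
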